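\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\bbC}{\mathbb C}\newcommand{\bbD}{\mathbb D}
\newcommand{\bbR}{\mathbb R}\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}\newcommand{\bbG}{\mathbb G}
\newcommand{\E}{\mathbb E}\newcommand{\bE}{\mathbf E}
\newcommand{\bff}{\mathbf f}\newcommand{\bg}{\mathbf g}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\ov}{\overline}\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remarks}[prop]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Hankel operators and Carleson measures in two variables]{Hankel operators and Carleson measures on the bidisc and on Bernstein spaces of polygons}
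\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In one variable, a Hankel operator on the Hardy space or on a Bernstein space is bounded precisely when its symbol satisfies a Carleson measure condition. On the bidisc, the Chang--Fefferman form of this condition was recently shown not to be necessary. The natural substitute is the strictly weaker condition in which the Carleson embedding is required for holomorphic functions only. We prove that this condition is neither necessary nor sufficient. We construct a compact Hankel form on $H^2(\bbD^2)$ whose symbol does not generate a Carleson measure for $H^2(\bbD^2)$. Deleting some Littlewood--Paley pieces of the symbol, in a single variable, makes the Carleson condition true and the Hankel form unbounded. Necessity also fails on the Bernstein space of every convex polygon. The proof rests on a cancellation between the ordinary and the mixed two-parameter paraproducts.
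\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Let $\Sigma\subset\bbR^d$ be a compact convex set with non-empty interior. The Bernstein space $\cB^p_\Sigma$ consists of the functions in $L^p(\bbR^d)$ with spectrum in $\Sigma$. These extend to entire functions on $\bbC^d$. Given a function $\vp$ of polynomial growth with spectrum in $\Sigma$, the Hankel operator on $\cB^2_{\Sigma/2}$ with symbol $\vp$ is defined on Schwartz functions by
$$
H_\vp f=P_{\Sigma/2}(\vp\ov f),
$$
where $P_{\Sigma/2}$ is the orthogonal projection onto $\cB^2_{\Sigma/2}$. Its norm is that of the bilinear form $\int fg\ov\vp$.

For $d=1$, the bounded operators $H_\vp$ were described by R.~Rochberg \cite{Rochberg}. C.~Bellavita and M.~M.~Peloso \cite{BP} identified their symbols, for $\Sigma=[-\pi,\pi]$, with the dual of $\cB^1_\Sigma$, and described this dual by the two conditions $e^{i\pi z}\vp\in\mathrm{BMOA}$ and $e^{-i\pi z}\vp\in\ov{\mathrm{BMOA}}$. Thus there is one condition for each endpoint of $\Sigma$. When the left endpoint is moved to the origin, its condition says that $|\vp'(x+iy)|^2y\,dx\,dy$ is a Carleson measure for the Hardy space $H^2(\bbC_+)$.

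We ask what remains of this when $d=2$. Near a vertex, a polygon is an affine image of a quadrant, so the model case is the Hardy space $H^2=H^2(\bbD^2)$ of the bidisc; see also \cite{CP}. For $b\in z_1z_2H^2$ and analytic polynomials $f,g$ put
$$
\Gamma_b(f,g)=\int_{\bbT^2}fg\,\ov b,\qquad
d\mu_b=|\partial_1\partial_2b|^2(1-|z_1|^2)(1-|z_2|^2)\,dA(z_1)\,dA(z_2),
$$
where Haar measure and area measure are normalized. There are three natural Carleson conditions on $\mu_b$. Here $S(O)$ denotes the union of the Carleson boxes over the rectangles contained in $O$.
\begin{itemize}
\item[(O)] $\mu_b(S(O))\le C|O|$ for all open sets $O\subset\bbT^2$.
\item[(H)] $\int|f|^2d\mu_b\le C\|f\|_2^2$ for all $f\in H^2$.
\item[(R)] $\mu_b(S(R))\le C|R|$ for all rectangles $R\subset\bbT^2$.
\end{itemize}
Their one-variable versions coincide. In two variables, (O) means that $b$ lies in product BMO \cite{CF}, and (O)$\Rightarrow$(H)$\Rightarrow$(R) by \cite{Chang}, while (R) does not imply (O) by \cite{Carleson}. It is also known that (O) implies the boundedness of $\Gamma_b$, which in turn implies (R); see \cite{FS}.

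S.~Ferguson and M.~Lacey \cite{FL} asserted that $\Gamma_b$ is bounded only if (O) holds. A gap in the proof was pointed out in \cite{HTV}. The assertion has now been disproved by A.~Limani, K.-M.~Perfekt and E.~Rydhe \cite{LPR}, and also in \cite{MLZ} and \cite{DPV}.

These counterexamples make (H) the natural candidate for a correct theorem. It is shown in \cite{LPR} that, for general measures, the embedding in (H) is strictly weaker than the open set condition. In the tree examples, the Hankel bound and the holomorphic embedding go together: the embedding is deduced from the Hankel bound in \cite[\S2.3]{LPR}, and the Hankel bound from the embedding in \cite[\S\S14--15]{DPV}. Moreover, the analogue of (H) does characterize the bounded Hankel forms on the Dirichlet space \cite{ARSW}.

Our first result shows that even (H) is not necessary.

\begin{theorem}\label{thm1}
There exists $b\in z_1z_2H^2$ such that $\Gamma_b$ is bounded, and even compact, but $\mu_b$ is not a Carleson measure for $H^2(\bbD^2)$.
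\end{theorem}

Condition (H) has an operator form. Let $D_j=z_j\partial_j$ and
\begin{equation}\label{Tb}
T_bf=\int_0^{z_1}\!\!\int_0^{z_2}f\,\partial_1\partial_2b
=\sum_{\xi_1,\xi_2\ge1}\frac{(fD_1D_2b)^{\wedge}(\xi)}{\xi_1\xi_2}\,z^\xi .
\end{equation}
Parseval's identity gives $\frac14\|T_bf\|_2^2\le\int|f|^2d\mu_b\le\|T_bf\|_2^2$. Hence (H) holds if and only if the paraproduct $T_b$ is bounded on $H^2$.

Fix $\omega\in C_c^\infty(\frac12,2)$ with $\sum_{\nu\in\bbZ}\omega(2^{-\nu}t)=1$ for $t>0$. Let $\Delta_\nu$ be the operator that multiplies the coefficient of $z^\xi$ by $\omega(2^{-\nu}\xi_2)$.

\begin{theorem}\label{thm2}
The function $b$ in Theorem~\ref{thm1} can be chosen so that, for a suitable set $A\subset\bbZ$, the function $b_A=\sum_{\nu\in A}\Delta_\nu b$ has the following properties:
\begin{itemize}
\item[(1)] $T_{b_A}$ is compact, so $\mu_{b_A}$ is a Carleson measure for $H^2(\bbD^2)$;
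\item[(2)] $\Gamma_{b_A}$ is unbounded;
\item[(3)] for each $\nu$, the piece $\Delta_\nu b_A$ is either $\Delta_\nu b$ or $0$.
\end{itemize}
\end{theorem}

\begin{remarks}
(1) Since (O) implies (H), Theorem~\ref{thm1} strengthens the failure of the Ferguson--Lacey statement. Together, Theorems~\ref{thm1} and~\ref{thm2} say that (H) and the boundedness of $\Gamma_b$ are independent.

(2) The Littlewood--Paley pieces of $b$ and of $b-2b_A$ agree up to sign, and only the first symbol gives a bounded form. Hence no condition on the moduli of these pieces characterizes bounded Hankel forms on the bidisc.
\end{remarks}

We now return to Bernstein spaces. After an affine change of variables, any vertex of a convex polygon is in the position described below.

\begin{theorem}\label{thm3}
Let $\Sigma\subset\bbR^2$ be a convex polygon with a vertex at the origin and the two adjacent sides on the positive half-axes. There exists an entire function $\vp$, with spectrum in $\Sigma$ and $|\vp(x)|\le C(1+|x|)$ on $\bbR^2$, such that:
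\begin{itemize}
\item[(1)] $H_\vp$ is compact on $\cB^2_{\Sigma/2}$;
\item[(2)] $|\partial_1\partial_2\vp(x+iy)|^2y_1y_2\,dx\,dy$ is not a Carleson measure for $H^2(\bbC_+^2)$.
\end{itemize}
Property {\rm(2)} persists if one adds to $\vp$ any function of polynomial growth with spectrum in $\partial\Sigma$.
\end{theorem}

We describe the method and its sources. On a product of many circles, a Hankel form is a sum of ordinary and mixed paraproducts. Our starting point is the binary tree of \cite{LPR,DPV}. It is listed in two opposite depth-first orders and carries independent random tests whose non-constant part is invisible to holomorphic functions. For that tree all the paraproducts are bounded. We add two ingredients.

First, we bias the tests on $K$ widely separated generations, so that holomorphic functions detect them. This produces a symbol $b_0$ whose ordinary paraproduct has norm at least $\sqrt K/2$. Second, we build a symbol $b_1$ whose ordinary paraproduct is bounded, and whose \emph{mixed} paraproduct equals the ordinary paraproduct of $b_0$ up to a bounded error. The Hankel form of $b_0-b_1$ is then bounded.

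The weights in $b_1$ form the usual logarithmic cutoff. The auxiliary probability space used to compare the two paraproducts is that of \cite{KP}. The passage to the bidisc is a lacunary substitution, as in \cite{Bourgain,DPV}.

There are related phenomena elsewhere. Hankel operators and Carleson embeddings are inequivalent for operator-valued symbols on the disc \cite{NPTV,Rydhe}. A mixed dyadic paraproduct, taken by itself, is sensitive to the signs of its coefficients \cite{MO}. The \emph{radial} Volterra operator on the bidisc is compared with Hankel forms in \cite{BPS}; it is a different operator from \eqref{Tb}.

Section~\ref{sec2} treats symbols on a product of circles and transfers them to the bidisc. The symbols $b_0$ and $b_1$ are constructed in Section~\ref{sec3} and estimated in Section~\ref{sec4}. Sections~\ref{sec5} and~\ref{sec6} contain the proofs of the theorems, and Section~\ref{sec7} some remarks and open questions. The notation $\lesssim$ always hides an absolute constant.

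\section{Symbols on a product of circles}\label{sec2}

Let $\bbG=\bbT^m\times\bbT^m$, with coordinates arranged in two ordered lists $u_1<\dots<u_m$ and $v_1<\dots<v_m$. We write $\E$ for the Haar integral and $\|\cdot\|$ for the $L^2$ norm.

The \emph{last $u$-variable} of a character $u^kv^{k'}$ is the last one occurring with a non-zero exponent. If $k=0$, we regard it as preceding the whole list. The last $v$-variable is defined in the same way. A character is \emph{analytic} if each of $k,k'$ is zero or has its last non-zero entry positive. Let $\cH$ be the closed span of the analytic characters.

The conditional expectation that keeps a given set of coordinates is the orthogonal projection onto the span of the characters involving only those coordinates. In particular, all such expectations commute. Let $\E_{ij}$ keep $u_1,\dots,u_i,v_1,\dots,v_j$, and let $\E_{ij}^-=\E_{i-1,j-1}$.

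\begin{defn}
A \emph{triangular symbol} is a function $b=\sum_{i,j}u_iv_j\beta_{ij}$, where $\beta_{ij}\in L^\infty(\bbG)$ and $\beta_{ij}=\E^-_{ij}\beta_{ij}$. For $f,g\in\cH$ we set $\Gamma_b(f,g)=\E(fg\ov b)$. We also set
$$
\cC(b)^2=\sup\sum_{i,j}\|\beta_{ij}\E_{ij}f\|^2,\qquad
\cC^-(b)^2=\sup\sum_{i,j}\|\beta_{ij}\E^-_{ij}f\|^2,
$$
the suprema being over the unit ball of $\cH$. The \emph{ordinary} and \emph{mixed paraproducts} of $b$ are
\begin{align*}
\Pi_b(f,g)&=\sum_{i,j}\E\big(\ov{\beta_{ij}}\;\E^-_{ij}f\;\E^-_{ij}(\ov{u_iv_j}\,g)\big),\\
M_b(f,g)&=\sum_{i,j}\E\big(\ov{\beta_{ij}}\;\E^-_{ij}(\ov{v_j}f)\;\E^-_{ij}(\ov{u_i}g)\big).
\end{align*}
\end{defn}

\begin{lem}\label{four}
For a triangular symbol $b$ and $f,g\in\cH$,
$$
\Gamma_b(f,g)=\Pi_b(f,g)+\Pi_b(g,f)+M_b(f,g)+M_b(g,f).
$$
Moreover, $|\Pi_b(f,g)|\le\cC^-(b)\|f\|\|g\|$ and $\cC^-(b)\le\cC(b)$.
\end{lem}

\begin{proof}
It suffices to check the identity when $f$ and $g$ are analytic characters. Their product can pair with $u_iv_j\beta_{ij}$ only if its last $u$-variable is $u_i$, with exponent one. As last exponents are positive, one factor then ends with $u_i$, with exponent one, and the other ends before $u_i$. The same holds for $v_j$. This gives the four terms.

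The functions $u_iv_j\E^-_{ij}(\ov{u_iv_j}\,g)$ are projections of $g$ onto disjoint sets of characters, so the first inequality follows from the Cauchy--Schwarz inequality. The second is Jensen's inequality.
\end{proof}

For a trigonometric polynomial $F$ on $\bbG$ and an integer $r\ge9$, let $F^{[r]}$ be the function on $\bbT^2$ obtained by substituting $u_i=z_1^{N_i}$ and $v_j=z_2^{N_j}$, where $N_i=r^{i-1}$. If $F\in\cH$, then $F^{[r]}$ is an analytic polynomial for large $r$.

\begin{prop}\label{transfer}
Let $b$ be a triangular symbol which is a trigonometric polynomial. Then, as $r\to\infty$,
$$
\|\Gamma_{b^{[r]}}\|\to\|\Gamma_b\|,\qquad
\cC^-(b)\le\liminf\|T_{b^{[r]}}\|,\qquad
\limsup\|T_{b^{[r]}}\|\le4\,\cC(b).
$$
\end{prop}

\begin{proof}
In this proof the constants in $O(\cdot)$ depend on $b$ and $m$, but not on $r$.

\emph{Step 1. An isometry from $H^2$ into $\cH$.}
Fix an even Lipschitz function $\alpha\ge0$, supported in $[-\frac23,\frac23]$, with $\sum_{n\in\bbZ}\alpha(t+n)^2=1$. For $k\in\bbZ^m$ put
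$$
\kappa(k)=\sum_ik_iN_i,\qquad a(k)=\prod_{i<m}\alpha(k_i/r).
$$
For every $\xi\in\bbZ$ we have $\sum_{\kappa(k)=\xi}a(k)^2=1$. Indeed, $k_1$ runs through a residue class modulo $r$; once $k_1$ is chosen, so does $k_2$; and so on, until $k_m$ is determined. At most $2^m$ terms of this sum are non-zero. If $a(k)\neq0$ and $k_i$ is the last non-zero entry of $k$, the earlier entries contribute at most $\frac34N_i$ to $|\kappa(k)|$. Hence
\begin{equation}\label{sign}
\kappa(k)\ \text{has the sign of}\ k_i,\qquad|\kappa(k)|\ge N_i/4 .
\end{equation}
Define $W:L^2(\bbT^2)\to L^2(\bbG)$ by
$$
(Wf)^\wedge(k,k')=a(k)a(k')\widehat f(\kappa(k),\kappa(k')).
$$
Then $W$ is an isometry, it commutes with complex conjugation, and it maps $H^2$ into $\cH$ by \eqref{sign}. For fixed $p\in\bbZ^m$ we have $a(k+p)-a(k)=O(1/r)$. Therefore, for each fixed trigonometric polynomial $F$,
\begin{equation}\label{intertwine}
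\|W(F^{[r]}f)-F\,Wf\|=O(1/r)\|f\|_2 .
\end{equation}

\emph{Step 2. The Hankel forms.}
By \eqref{intertwine},
$$
\Gamma_{b^{[r]}}(f,g)=\langle Wf,W(b^{[r]}\ov g)\rangle=\Gamma_b(Wf,Wg)+O(1/r)\|f\|_2\|g\|_2 .
$$
Conversely, let $f,g\in\cH$ be trigonometric polynomials. For large $r$ the substitution preserves $\|f\|$, $\|g\|$ and $\E(fg\ov b)$. This proves the first assertion.

\emph{Step 3. The upper bound for $T_{b^{[r]}}$.}
Put $b_{ij}=u_iv_j\beta_{ij}$. The frequencies of $b_{ij}^{[r]}$ have the form $(N_i(1+O(1/r)),N_j(1+O(1/r)))$. Let $m_{ij}(\xi)=N_iN_j/(\xi_1\xi_2)$ if $\xi_1\ge N_i/2$ and $\xi_2\ge N_j/2$, and let $m_{ij}(\xi)=0$ otherwise. Then $0\le m_{ij}\le4$. For $f\in H^2$ of norm one, \eqref{Tb} gives
$$
T_{b^{[r]}}f=\sum_{i,j}m_{ij}(D)\big(b_{ij}^{[r]}f\big)+O(1/r)
$$
in $L^2$, where $m_{ij}(D)$ is the Fourier multiplier with symbol $m_{ij}$.

Let $\widetilde m_{ij}$ be the Fourier multiplier on $\bbG$ with symbol $m_{ij}(\kappa(k),\kappa(k'))$ where $a(k)a(k')\ne0$, and $0$ elsewhere. Then $Wm_{ij}(D)=\widetilde m_{ij}W$. By \eqref{sign}, the symbol of $\widetilde m_{ij}$ is at most $8/r$ at every character that involves a variable after $u_i$ or after $v_j$. Using \eqref{intertwine} we obtain
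$$
WT_{b^{[r]}}f=\sum_{i,j}\widetilde m_{ij}\big(b_{ij}\,\E_{ij}Wf\big)+O(1/r).
$$
Since $Wf\in\cH$, every character in the $(i,j)$ term has last variables $u_i$ and $v_j$. So the terms are orthogonal, and the sum has norm at most $4\,\cC(b)$.

\emph{Step 4. The lower bound for $T_{b^{[r]}}$.}
Let $f\in\cH$ be a trigonometric polynomial. Consider a character $u^kv^{k'}$ with last variables $u_i,v_j$, both with exponent one. For large $r$, the coefficient of $T_{b^{[r]}}f^{[r]}$ at $(\kappa(k),\kappa(k'))$ is
$$
\sum_{p,p'}\widehat b(p,p')\,\widehat f(k-p,k'-p')\,\frac{\kappa(p)\kappa(p')}{\kappa(k)\kappa(k')} .
$$
In a non-zero term, $u^pv^{p'}$ involves no variable after $u_i$ or after $v_j$. The fraction tends to $1$ if the last variables of $u^pv^{p'}$ are $u_i,v_j$, and to $0$ otherwise. So the coefficient tends to that of $b_{ij}\E^-_{ij}f$ at $u^kv^{k'}$. Hence
$$
\liminf\|T_{b^{[r]}}f^{[r]}\|_2^2\ge\sum_{i,j}\|\beta_{ij}\E^-_{ij}f\|^2 .
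$$
Such $f$ are dense in $\cH$, and the proof is complete.
\end{proof}

\section{The tree and the two symbols}\label{sec3}

Fix an integer $K\ge1$. Choose integers $1=h_1<h_2<\dots<h_{K+1}=n$ such that, for $1\le s\le K$,
$$
L_s:=\sum_{h\in J_s}\frac1h\ge K^2,\qquad\text{where } J_s=\{h_s+1,\dots,h_{s+1}\}.
$$
For $h\in J_s$ put $w_h=1/(L_sh)$. Then
\begin{equation}\label{weights}
\sum_{h\in J_s}w_h=1,\qquad hw_h\le1,\qquad\sum_{h=2}^nw_h^2\le\sum_{h=2}^nhw_h^2\le\frac1K .
\end{equation}

The \emph{nodes} are the binary words $c$ of length $|c|\le n$. The root is the empty word $o$, and the children of $c$ are $c0$ and $c1$. From now on $c'$ denotes the parent of $c$. We write $a\preceq c$ if $a$ is a prefix of $c$, and then say that $c$ lies in the subtree of $a$. The \emph{height} of $c$ is $h(c)=n-|c|$. The letter $l$ is reserved for leaves, that is, nodes of height $0$. A node is \emph{marked} if its height is one of $h_1,\dots,h_K$. We put $\tau_c=1$ if $c$ is marked, and $\tau_c=0$ otherwise.

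Each node $c$ carries four circle variables $u_c,\tilde u_c,v_c,\tilde v_c$. Let $U_c$ and $V_c$ be the sets of all $u$-variables and all $v$-variables carried by the subtree of $c$. We order the two lists recursively by
$$
u_c<\tilde u_c<U_{c0}<U_{c1},\qquad v_c<\tilde v_c<V_{c1}<V_{c0}.
$$
Thus ancestors precede descendants in both lists, while incomparable nodes occur in opposite orders. This defines the group $\bbG$.

For a $u$-variable $x$, let $\E^u_x$ keep all the $v$-variables and the $u$-variables up to and including $x$. Let $\E^u_{<x}$ be the same without $x$. Define $\E^v_y$ and $\E^v_{<y}$ symmetrically, and put
$$
\E_c=\E^u_{\tilde u_c}\E^v_{\tilde v_c},\qquad\E_c^-=\E^u_{<u_c}\E^v_{<v_c}.
$$
For a node $a$ that is not a leaf, let $\E_a^\times$ keep the $u$-variables preceding $U_{a1}$ and the $v$-variables preceding $V_{a0}$.

For $c\ne o$ let $z_c=u_cv_c$, and define $t_c\in[0,1)$ by $\tilde u_c\ov{\tilde v_c}=e^{2\pi it_c}$. Put
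$$
\chi_c=\mathbf 1\big\{t_c<\tfrac12(1+\tau_c\operatorname{Re}z_c)\big\},\qquad
X_c=\prod_{o\neq a\preceq c}\chi_a,\qquad Y_c=X_{c'}z_c,
$$
with $X_o=1$. The test $\chi_c$ depends only on the variables of the node $c$. It has mean $\frac12$ when integrated in $(u_c,\tilde u_c)$ alone, and also when integrated in $(v_c,\tilde v_c)$ alone.

\begin{defn}
Let $a$ be a node with $h(a)\in J_s$. Put $w_a=w_{h(a)}$. Let $\cE_a$ be the set of nodes of height $h_s$ in the subtree of $a0$, and let $\cL_a$ be the set of leaves in the subtree of $a1$. We define
$$
b_0=\sum_lY_l,\qquad b_1=\sum_{h(a)\ge2}w_a\sum_{e\in\cE_a}\sum_{l\in\cL_a}Y_eY_l .
$$
\end{defn}

Both symbols are triangular. The term $Y_l$ has last variables $(u_l,v_l)$ and coefficient $X_{l'}$. The term $Y_eY_l$ has last variables $(u_l,v_e)$ and coefficient $X_{e'}X_{l'}u_ev_l$. All these pairs of last variables are distinct.

\begin{prop}\label{main}
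We have
$$
\|\Gamma_{b_0-b_1}\|\lesssim1,\qquad\cC(b_1)\lesssim1,\qquad
\cC^-(b_0-b_1)\ge\tfrac12\sqrt K,\qquad\|\Gamma_{b_1}\|\ge\tfrac12\sqrt K .
$$
\end{prop}

The proof is given in Section~\ref{sec4}, after four lemmas. The first shows that holomorphic functions detect only the bias of a test.

\begin{lem}\label{test}
If $f\in\cH$ and $c\neq o$, then
$$
\E_c^-(\chi_cf)=\tfrac12\E_c^-f+\tfrac14\tau_c\,\E_c^-(\ov{z_c}f).
$$
\end{lem}

\begin{proof}
The Fourier series of $\chi_c$ consists of $\frac12+\frac14\tau_c(z_c+\ov{z_c})$ and of characters $z_c^j(\tilde u_c\ov{\tilde v_c})^k$ with $k\ne0$. Suppose that a character of $f$, multiplied by one of the latter, is not annihilated by $\E_c^-$. Then that character of $f$ has last variables $\tilde u_c,\tilde v_c$, with exponents $-k$ and $k$, so it is not analytic. The term $z_c$ is excluded in the same way.
\end{proof}

We shall use the martingale Carleson embedding theorem. Suppose that $\lambda_k\ge0$ is adapted to a filtration $(\mathcal G_k)$, and that $\E(\sum_{j\ge k}\lambda_j\,|\,\mathcal G_k)\le\Lambda$ for all $k$. Then $F_k=\E(F\,|\,\mathcal G_k)$ satisfies
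\begin{equation}\label{CET}
\sum_k\E\big(\lambda_k|F_k|^2\big)\le4\Lambda\|F\|^2 .
\end{equation}
Indeed, stopping at the first $k$ with $|F_k|>t$ gives $\sum_k\E(\lambda_k\mathbf 1_{|F_k|>t})\le\Lambda\,\mathbb P(\max_k|F_k|>t)$. One then integrates in $t$ and applies Doob's inequality.

\begin{lem}\label{generation}
Let $a$ be a node of height $h$, let $c$ be a child of $a$, and let $\cN$ be the set of nodes of some fixed height in the subtree of $c$.
\begin{itemize}
\item[(1)] The integral of $\sum_{e\in\cN}X_{e'}$ in the variables $U_c$, or in the variables $V_c$, equals $X_a$.
\item[(2)] For $F\in L^2(\bbG)$ we have $\sum_{e\in\cN}\|X_{e'}\E^u_{u_e}F\|^2\le4h\|F\|^2$. The same holds with $\E^u_{<u_e}$, $\E^v_{v_e}$ or $\E^v_{<v_e}$ in place of $\E^u_{u_e}$.
\end{itemize}
\end{lem}

\begin{proof}
If $\cN$ has $2^j$ elements, each $X_{e'}$ is $X_a$ times $j$ tests from the subtree of $c$. This gives (1).

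For (2), arrange $\cN$ in the order of the $u$-list. The weights $X_{e'}$ are adapted to the corresponding filtration. The nodes of $\cN$ after $e$ lie in at most $h-1$ subtrees branching off the path to $e$, and all the $u$-variables of these subtrees come after $u_e$. By (1), each such subtree contributes at most $1$ to the conditional expectation of the sum of the weights. So \eqref{CET} applies with $\Lambda=h$. The other cases are identical.
\end{proof}

The next lemma is, in substance, part of the proof of \cite[Proposition 14.1]{DPV}.

\begin{lem}\label{increments}
For $f\in L^2(\bbG)$ we have $\sum_{c\ne o}\|X_c(\E_c-\E_{c'})f\|^2\lesssim\|f\|^2$.
\end{lem}

\begin{proof}
By symmetry it suffices to sum over the children $c=a0$. A character kept by $\E_c$ but not by $\E_a$ is of one of two kinds.

In the first kind, the last $u$-variable is carried by $c$. These sets of characters are disjoint for different $c$, so they contribute at most $\|f\|^2$.

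In the second kind, the last $u$-variable is not after $\tilde u_a$, and the last $v$-variable is carried by $a0$ or by a node in the subtree of $a1$. Let $f^q$ be the projection of $f$ onto the characters whose last $v$-variable is carried by the node $q$. The part of the second kind is a sum of functions $\E^u_{\tilde u_a}f^q$ over certain strict descendants $q$ of $a$. These functions remain orthogonal after multiplication by $X_a$, and $X_c\le X_a$. So their total contribution is at most
$$
\sum_q\sum_{a\prec q}\|X_a\E^u_{\tilde u_a}f^q\|^2 .
$$
If $a\preceq\tilde a$, then $\E^u_{\tilde u_a}X_{\tilde a}=2^{|a|-|\tilde a|}X_a$. Hence \eqref{CET} applies along the path to $q$ with $\Lambda=2$, and the last sum is at most $8\|f\|^2$.
\end{proof}

We now introduce a second probability space. Its points are the pairs $(l,\zeta)$, where $l$ is a leaf and $\zeta\in\bbG$. The measure has density $X_l$ on $\{l\}\times\bbG$. We write $\bE$ for its integral and $\|\cdot\|_*$ for its $L^2$ norm. A family $(\phi_c)_{|c|=d}$ of functions on $\bbG$ is identified with the function $(l,\zeta)\mapsto\phi_c(\zeta)$, where $c\preceq l$ and $|c|=d$.

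Let $\bE_d$ be the conditional expectation onto the families $(\phi_c)_{|c|=d}$ with $\phi_c=\E_c\phi_c$. Let $\bE_d^+$ be the conditional expectation onto the families $(\phi_c)_{|c|=d+1}$ with $\phi_c=\E_{c'}\phi_c$. The ranges of $\bE_0,\bE_0^+,\bE_1,\bE_1^+,\dots$ increase.

Since $\sum_{l\succeq c}\E_cX_l=X_c$, a family in the range of $\bE_d$ has squared norm $\sum_{|c|=d}\|X_c\phi_c\|^2$. Using also $\E_{c'}X_c=\frac12X_{c'}$, we get for every $\bg=(g_l)$
\begin{equation}\label{cond}
(\bE_d\bg)_a=\sum_{l\succeq a}\E_a(X_lg_l),\qquad
(\bE_d^+\bg)_c=2\sum_{l\succeq c}\E_{c'}(X_lg_l).
\end{equation}

Given $f,g\in\cH$, we define
$$
f_e=\E_{e'}(\ov{z_e}f),\qquad\bff_s=(f_e)_{h(e)=h_s},\qquad
g_l=\E_l^-(\ov{z_l}g),\qquad\bg=(g_l).
$$
The functions $z_ef_e$, for $e$ marked, are projections of $f$ onto disjoint sets of characters, and likewise for $z_lg_l$. Hence
\begin{equation}\label{bessel}
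\sum_{s=1}^K\|\bff_s\|_*^2\le\|f\|^2,\qquad\|\bg\|_*\le\|g\| .
\end{equation}

\begin{lem}\label{drift}
Let $f\in\cH$ and $0\le d\le n$, and put $A_df=(\E_cf)_{|c|=d}$. Then
$$
\Big\|A_df-\frac12\sum_{s:\,n-h_s\le d}\bff_s\Big\|_*\lesssim\|f\| .
$$
In particular, $\sum_{|a|=d}\|X_a\E_af\|^2\lesssim K\|f\|^2$.
\end{lem}

\begin{proof}
Let $1\le j\le n$ and $y_j=A_jf-A_{j-1}f=((\E_c-\E_{c'})f)_{|c|=j}$. By \eqref{cond} and Lemma~\ref{test}, on the set where $X_{c'}=1$ we have
$$
(\bE_{j-1}^+y_j)_c=2\,\E_{c'}(\chi_cf)-\E_{c'}f=\tfrac12\tau_c\,\E_{c'}(\ov{z_c}f).
$$
So $\bE^+_{j-1}y_j=\frac12\bff_s$ if $j=n-h_s$, and $\bE^+_{j-1}y_j=0$ for all other $j$. The functions $y_j-\bE_{j-1}^+y_j$ are martingale differences, with norms at most $\|y_j\|_*$. Moreover $\sum_j\|y_j\|_*^2\lesssim\|f\|^2$ by Lemma~\ref{increments}, and $\|A_0f\|_*\le\|f\|$. This proves the first claim. The second follows from the first and \eqref{bessel}.
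\end{proof}

\section{Cancellation between the paraproducts}\label{sec4}

\begin{proof}[Proof of Proposition~\ref{main}]
In Steps 1--5, $f$ and $g$ are arbitrary unit vectors of $\cH$, and $O(1)$ denotes a quantity bounded by an absolute constant.

\medskip
\emph{Step 1. The paraproducts of $b_0$.}
The functions $v_l\E_l^-(\ov{v_l}f)$ are projections of $f$ onto disjoint sets of characters. The same is true of $u_l\E^-_l(\ov{u_l}g)$ and $g$. Therefore
\begin{equation}\label{M0}
|M_{b_0}(f,g)|\le1 .
\end{equation}
Leaves are not marked, so Lemma~\ref{test} gives
$$
\Pi_{b_0}(f,g)=\sum_l\E(X_{l'}g_l\,\E_l^-f)=2\sum_l\E(X_lg_lf)=2\,\bE(A_nf\cdot\bg).
$$
By Lemma~\ref{drift} and \eqref{bessel},
\begin{equation}\label{Pi0}
\Pi_{b_0}(f,g)=\sum_{s=1}^K\bE(\bff_s\bg)+O(1).
\end{equation}

\medskip
\emph{Step 2. We show that $\cC(b_1)\lesssim1$.}
We must bound $\sum_aw_a^2S_a(f)$, where
$$
S_a(f)=\sum_{e\in\cE_a}\sum_{l\in\cL_a}\big\|X_{l'}\,\E^u_{u_l}\big(X_{e'}\,\E^v_{v_e}f\big)\big\|^2 .
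$$
Here we used that $X_{e'}$ commutes with $\E^u_{u_l}$. Characters involving a variable after $U_{a1}$ or after $V_{a0}$ do not contribute to $S_a(f)$. Split the rest of $f$ into four parts $f_a^{ij}$, with $i,j\in\{0,1\}$. We take $i=1$ if the last $u$-variable lies in $U_{a1}$, and $i=0$ if it precedes $U_{a1}$. We take $j=1$ if the last $v$-variable lies in $V_{a0}$, and $j=0$ if it precedes $V_{a0}$.

Sum first over $l$ and then over $e$. Use Lemma~\ref{generation}(2) when the corresponding index is $1$, and Lemma~\ref{generation}(1) when it is $0$. This gives
$$
S_a(f_a^{ij})\le(4h(a))^{i+j}\|f_a^{ij}\|^2,\qquad S_a(f_a^{00})=\|X_a\E_a^\times f\|^2 .
$$
A character can occur in $f_a^{11}$ for only one $a$, namely the last common ancestor of the nodes carrying its two last variables. Among the nodes $a$ of a fixed height, it occurs in at most one $f_a^{10}$, at most one $f_a^{01}$, and at most two of the functions $(\E_a^\times-\E_a)f$. With Lemma~\ref{drift} and \eqref{weights} we conclude that
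$$
\sum_aw_a^2S_a(f)\lesssim\max_h(hw_h)^2+\sum_hhw_h^2+K\sum_hw_h^2\lesssim1 .
$$

\medskip
\emph{Step 3. Reduction of the mixed paraproduct of $b_1$.}
For marked nodes $e$ and leaves $l$ put
$$
F_e=\E^v_{<v_e}(\ov{z_e}f),\qquad G_l=\E^u_{<u_l}(\ov{z_l}g).
$$
The characters in $z_eF_e$ have last $v$-variable $v_e$, and those in $z_lG_l$ have last $u$-variable $u_l$. So $\sum_e\|F_e\|^2\le1$ and $\sum_l\|G_l\|^2\le1$. For $e\in\cE_a$ and $l\in\cL_a$ we have $u_e<u_l$ and $v_l<v_e$. Hence $M_{b_1}(f,g)=\sum_aw_aB_a(F,G)$, where
$$
B_a(F,G)=\sum_{e\in\cE_a}\sum_{l\in\cL_a}\E\big(X_{e'}X_{l'}\;\E^u_{<u_l}F_e\;\E^v_{<v_e}G_l\big).
$$
Write $\|F\|_a^2=\sum_{e\in\cE_a}\|F_e\|^2$ and $\|G\|_a^2=\sum_{l\in\cL_a}\|G_l\|^2$. For each height $h\geq2$,
\begin{equation}\label{level}
\sum_{h(a)=h}\|F\|_a^2\le1,\qquad\sum_{h(a)=h}\|G\|_a^2\le1 .
\end{equation}
Put
$$
\Phi_a=\sum_{e\in\cE_a}X_{e'}F_e,\qquad\Psi_a=\sum_{l\in\cL_a}X_{l'}G_l .
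$$
We claim that
\begin{equation}\label{reduce}
M_{b_1}(f,g)=\sum_aw_a\,\E\big(\E_a\Phi_a\;\E_a\Psi_a\big)+O(1).
\end{equation}

Fix $a$. Let $F_e^1$ be the part of $F_e$ whose last $u$-variable lies in $U_{a1}$, and $F_e^0$ the part whose last $u$-variable precedes $U_{a1}$. Define $G_l^1$ and $G_l^0$ in the same way, using the last $v$-variable and $V_{a0}$. The remaining parts do not contribute to $B_a$. By the Cauchy--Schwarz inequality and Lemma~\ref{generation},
\begin{align*}
|B_a(F^i,G^j)|&\le\Big(\sum_{e,l}\|X_{l'}\E^u_{<u_l}F_e^i\|^2\Big)^{1/2}\Big(\sum_{e,l}\|X_{e'}\E^v_{<v_e}G^j_l\|^2\Big)^{1/2}\\
&\le(4h(a))^{(i+j)/2}\|F^i\|_a\|G^j\|_a .
\end{align*}
For fixed $e$, the sets $U_{a1}$ with $e\in\cE_a$ are pairwise disjoint. For fixed $l$, so are the sets $V_{a0}$ with $l\in\cL_a$. Therefore
$$
\sum_a\|F^1\|_a^2\le1,\qquad\sum_a\|G^1\|_a^2\le1,
$$
where the sums now run over all heights. Together with \eqref{level}, this shows that the terms with $(i,j)\ne(0,0)$ contribute at most
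$$
4\max_hhw_h+4\Big(\sum_hhw_h^2\Big)^{1/2}=O(1).
$$

Next consider $(i,j)=(0,0)$. The function $\sum_eX_{e'}F_e^0$ is obtained from $\Phi_a$ by keeping only the $u$-variables preceding $U_{a1}$. Similarly, $\sum_lX_{l'}G_l^0$ is obtained from $\Psi_a$ by keeping only the $v$-variables preceding $V_{a0}$. These two conditional expectations commute and their product is $\E_a^\times$. So
$$
B_a(F^0,G^0)=\E\big(\E_a^\times\Phi_a\;\E_a^\times\Psi_a\big).
$$
By Lemma~\ref{generation}(1), both $\sum_eX_{e'}$ and $\sum_lX_{l'}$ have $\E_a^\times$-expectation $X_a\le1$. The conditional Cauchy--Schwarz inequality then gives, for arbitrary families $(F_e)$ and $(G_l)$,
\begin{equation}\label{condCS}
\Big\|\E_a^\times\sum_{e\in\cE_a}X_{e'}F_e\Big\|\le\|F\|_a,\qquad
\Big\|\E_a^\times\sum_{l\in\cL_a}X_{l'}G_l\Big\|\le\|G\|_a .
\end{equation}

Write $\E_a^\times=\E_a+Q_a^v+Q_a^u$. Here $Q_a^v$ projects onto those characters kept by $\E^\times_a$ whose last $v$-variable lies in $V_{a1}$. The projection $Q_a^u$ accounts for the remaining characters not kept by $\E_a$; their last $u$-variable lies in $U_{a0}$. The three sets of characters are disjoint and invariant under conjugation. Hence
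$$
B_a(F^0,G^0)=\E(\E_a\Phi_a\,\E_a\Psi_a)+\E(Q_a^v\Phi_a\,Q_a^v\Psi_a)+\E(Q_a^u\Phi_a\,Q_a^u\Psi_a).
$$

Multiplication by $X_{e'}$ changes only the exponents of variables carried by ancestors of $e$. Let $F_e^2$ be the part of $F_e$ whose last $v$-variable, among those \emph{not} carried by ancestors of $e$, lies in $V_{a1}$. Then $Q_a^v\Phi_a$ is unchanged if each $F_e$ is replaced by $F_e^2$. By \eqref{condCS}, $\|Q_a^v\Phi_a\|\le\|F^2\|_a$. For fixed $e$ the sets $V_{a1}$ with $e\in\cE_a$ are pairwise disjoint, so $\sum_a\|F^2\|_a^2\le1$.

In the same way, let $G_l^2$ be the part of $G_l$ whose last $u$-variable, among those not carried by ancestors of $l$, lies in $U_{a0}$. Then $\|Q_a^u\Psi_a\|\le\|G^2\|_a$ and $\sum_a\|G^2\|_a^2\le1$. By \eqref{condCS} and \eqref{level}, the terms containing $Q_a^v$ or $Q_a^u$ contribute at most
$$
\sum_aw_a\big(\|F^2\|_a\|G\|_a+\|F\|_a\|G^2\|_a\big)\le2\Big(\sum_hw_h^2\Big)^{1/2}=O(1).
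$$
This proves \eqref{reduce}.

\medskip
\emph{Step 4. The main term of the mixed paraproduct.}
Let $|a|=d$ and $h(a)\in J_s$. We have $\E_{e'}F_e=f_e$ and $\E_l^-G_l=g_l$. Also, $\chi_e$ is independent of the variables kept by $\E_{e'}$, and $\chi_l$ is independent of those kept by $\E_l^-$. So \eqref{cond} gives
\begin{align*}
\E_a\Phi_a&=2\sum_{e\in\cE_a}\E_a(X_ef_e)=(\bE_d^+\bff_s)_{a0},\\
\E_a\Psi_a&=2\sum_{l\in\cL_a}\E_a(X_lg_l)=(\bE_d^+\bg)_{a1}.
\end{align*}
Call these functions $\alpha_0$ and $\gamma_1$, and put $\alpha=(\bE_d\bff_s)_a$ and $\gamma=(\bE_d\bg)_a$. All four vanish where $X_a=0$.

Let $\delta_d=\bE_d^+-\bE_d$. The values of $\delta_d\bff_s$ at $a0$ and $a1$ are $\pm(\alpha_0-\alpha)$, and similarly for $\bg$. Summing over $|a|=d$, we therefore have
\begin{gather*}
\sum\|\alpha_0-\alpha\|^2=\|\delta_d\bff_s\|_*^2,\qquad
\sum\|\gamma_1-\gamma\|^2=\|\delta_d\bg\|_*^2,\\
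\sum\|\alpha\|^2\le1,\qquad\sum\|\gamma_1\|^2\le2,\qquad
\sum\E(\alpha\gamma)=\bE(\bff_s\,\bE_d\bg).
\end{gather*}
Since $\alpha_0\gamma_1-\alpha\gamma=(\alpha_0-\alpha)\gamma_1+\alpha(\gamma_1-\gamma)$, it follows that
$$
\Big|\sum_{|a|=d}\E(\E_a\Phi_a\,\E_a\Psi_a)-\bE(\bff_s\,\bE_d\bg)\Big|\le\sqrt2\,\|\delta_d\bff_s\|_*+\|\delta_d\bg\|_* .
$$
The projections $\delta_d$ are mutually orthogonal. Multiply by $w_{n-d}$, sum over $d$, and use the Cauchy--Schwarz inequality with \eqref{weights} and \eqref{bessel}. Then \eqref{reduce} becomes
\begin{equation}\label{M1}
M_{b_1}(f,g)=\sum_{s=1}^K\sum_{h\in J_s}w_h\,\bE(\bff_s\,\bE_{n-h}\bg)+O(1).
\end{equation}

\medskip
\emph{Step 5. The cancellation.}
We have $\bff_s=\bE_{n-h_s}\bff_s$ and $\sum_{h\in J_s}w_h=1$. Subtracting \eqref{M1} from \eqref{Pi0} gives
$$
\Pi_{b_0}(f,g)-M_{b_1}(f,g)=\sum_{s=1}^K\sum_{h\in J_s}w_h\,\bE\big(\bff_s\,(\bE_{n-h_s}-\bE_{n-h})\bg\big)+O(1).
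$$
The double sum has modulus at most
$$
\sum_{s=1}^K\|\bff_s\|_*\,\big\|(\bE_{n-h_s}-\bE_{n-h_{s+1}})\bg\big\|_*\le1,
$$
by \eqref{bessel} and the orthogonality of these $K$ projections. Thus $\Pi_{b_0}-M_{b_1}$ is bounded by an absolute constant. So is $M_{b_0}$, by \eqref{M0}. So is $\Pi_{b_1}$, by Step 2 and Lemma~\ref{four}. The identity in Lemma~\ref{four} now yields $\|\Gamma_{b_0-b_1}\|\lesssim1$.

\medskip
\emph{Step 6. The lower bounds.}
Take $f=\sum_{e\text{ marked}}Y_e$ and $g=\sum_lY_l$. The functions $Y_c$ are orthogonal elements of $\cH$, and $\sum_{|c|=d}\|Y_c\|^2=2$ for $d\geq1$. So $\|f\|^2=2K$ and $\|g\|^2=2$.

Here $g_l=X_{l'}$. We have $\E(X_{l'}Y_e)=0$ unless $e\prec l$. If $e\prec l$ is marked, then $\E(X_{l'}Y_e)=\frac12\E X_{l'}$, because $\E(\chi_ez_e)=\frac14$. Each leaf has $K$ marked ancestors, so
$$
\Pi_{b_0}(f,g)=\sum_l\sum_e\E(X_{l'}Y_e)=\frac K2\sum_l\E X_{l'}=K .
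$$
By Lemma~\ref{four}, $\cC^-(b_0)\ge\frac12\sqrt K$. The symbols $b_0$ and $b_1$ use different pairs of last variables, so $\cC^-(b_0-b_1)\ge\cC^-(b_0)$.

Finally, consider $fg=\sum_{e,l}Y_eY_l$. The pair of last variables of $Y_eY_l$ is $(u_l,v_e)$, $(u_e,v_l)$ or $(u_l,v_l)$, according as $e$ lies to the left of $l$, to the right of $l$, or is an ancestor of $l$. So each term of $b_1$ pairs only with the identical term of $fg$. By Lemma~\ref{generation}(1),
$$
\Gamma_{b_1}(f,g)=\sum_aw_a\sum_{e\in\cE_a}\sum_{l\in\cL_a}\E(X_{e'}X_{l'})=\sum_aw_a\,\E X_a=\sum_hw_h=K .
$$
Hence $\|\Gamma_{b_1}\|\ge\frac12\sqrt K$.
\end{proof}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec5}

\emph{Step 1. Polynomial symbols.}
Convolve $b_0$ and $b_1$ with a Fej\'er kernel on $\bbG$. The results are triangular trigonometric polynomials. The seminorms $\|\Gamma_b\|$ and $\cC(b)$ are translation invariant, so the two upper bounds of Proposition~\ref{main} persist. As the order of the kernel grows, the smoothed coefficients converge in $L^2$ to the original ones. The norms in the two lower bounds can be computed by testing on trigonometric polynomials. So, for a kernel of high order, these bounds persist with $\frac13\sqrt K$ in place of $\frac12\sqrt K$.

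Keep the names $b_0,b_1$ for the smoothed symbols, and put
$$
p=(b_0-b_1)^{[r]},\qquad q=-b_1^{[r]}.
$$
For all large $r$, these are polynomials divisible by $z_1z_2$, and Proposition~\ref{transfer} gives
\begin{equation}\label{poly}
\|\Gamma_p\|\lesssim1,\qquad\|T_q\|\lesssim1,\qquad
\|T_p\|\ge\tfrac14\sqrt K,\qquad\|\Gamma_q\|\ge\tfrac14\sqrt K .
\end{equation}

For large $r$, a term whose last $v$-variable is the $j$-th of the list has its exponents $\xi_2$ in $I_j=[N_j/2,2N_j]$. The variables of the root are never last variables, so $j\ge3$. In particular, all the exponents $\xi_2$ occurring in $p$ tend to infinity with $r$.

In $b_0$ the last $v$-variable is carried by a leaf, and in $b_1$ by a marked node. If $r\ge64$, each interval $(2^{\nu-1},2^{\nu+1})$ meets at most one $I_j$. Let $A(p)$ be the set of $\nu$ for which this interval meets an $I_j$ belonging to a variable $v_e$ with $e$ marked. Then $q=\sum_{\nu\in A(p)}\Delta_\nu p$, and each $\Delta_\nu q$ is either $\Delta_\nu p$ or $0$.

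\medskip
\emph{Step 2. Summation.}
For $k\ge1$ take such polynomials $p_k,q_k$ with $K=16^k$. Choose them successively so that the intervals $I_j$ used for $p_k$ lie in $[R_k,R_k']$, where $R_k,R_k'$ are integers and $R_{k+1}\ge100R_k'$. Put
$$
b=\sum_k2^{-k}p_k,\qquad A=\bigcup_kA(p_k).
$$
The series converges in $H^2$, since $\|p_k\|_2\le\|\Gamma_{p_k}\|$. We have $b_A=\sum_k2^{-k}q_k$, and Theorem~\ref{thm2}(3) holds by construction.

By \eqref{poly}, $\Gamma_b$ is a norm limit of forms of finite rank, so it is compact. Each $T_{q_k}$ is compact by \eqref{Tb}, so $T_{b_A}$ is compact as well.

There is a difference of two de la Vall\'ee Poussin kernels in the variable $z_2$, of $L^1$ norm at most $6$, whose Fourier coefficients are $1$ on $[R_k,R_k']$ and $0$ on the other intervals $[R_j,R_j']$. Convolution with it sends $b$ to $2^{-k}p_k$, and $b_A$ to $2^{-k}q_k$. The norms of $T_b$ and $\Gamma_b$ do not change when the symbol is rotated. Therefore
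$$
6\|T_b\|\ge2^{-k}\|T_{p_k}\|\ge2^{k-2},\qquad
6\|\Gamma_{b_A}\|\ge2^{-k}\|\Gamma_{q_k}\|\ge2^{k-2}
$$
for every $k$. Hence $T_b$ and $\Gamma_{b_A}$ are unbounded. This proves both theorems.\qed

\section{Proof of Theorem~\ref{thm3}}\label{sec6}

We normalize the Fourier transform on $\bbR^2$ to be unitary. For an entire function $\vp$ put
$$
N(\vp)^2=\sup\int_{\bbC_+^2}|F\,\partial_1\partial_2\vp|^2\,y_1y_2\,dx\,dy,
$$
the supremum being over the unit ball of $H^2(\bbC_+^2)$. Let $p$ be a polynomial divisible by $z_1z_2$, and let $p_\eps(z)=p(e^{i\eps z_1},e^{i\eps z_2})$ for $\eps>0$.

\medskip
\emph{Step 1. Periodic symbols.}
Let $F,G\in L^2(\bbR^2)$ have spectrum in the quadrant $[0,\infty)^2$. For $t\in(0,1)^2$ put
$$
f_t=\sum_{\xi\ge0}\widehat F(\eps(\xi+t))z^\xi,\qquad
g_t=\sum_{\xi\ge0}\widehat G(\eps(\xi+(1,1)-t))z^\xi .
$$
Then $\int FG\,\ov{p_\eps}=\eps^2\int\Gamma_p(z_1z_2f_t,g_t)\,dt$. Hence
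\begin{equation}\label{quadrant}
\Big|\int_{\bbR^2}FG\,\ov{p_\eps}\Big|\le\|\Gamma_p\|\,\|F\|_2\|G\|_2 .
\end{equation}
Given an analytic polynomial $f$, let $\widehat F=\eps^{-1}\widehat f(\xi)$ on each square $\eps(\xi+[0,1)^2)$. Then $\|F\|_2=\|f\|_2$. Since $\int_0^\infty e^{-2sy}y\,dy=1/(4s^2)$, Plancherel's theorem gives
$$
\int_{\bbC_+^2}|F\,\partial_1\partial_2p_\eps|^2y_1y_2\,dx\,dy\ge\sum_{\xi_1,\xi_2\ge1}\frac{|(fD_1D_2p)^\wedge(\xi)|^2}{16(\xi_1+1)^2(\xi_2+1)^2}\ge\frac{\|T_pf\|_2^2}{256}.
$$
So $N(p_\eps)\ge\|T_p\|/16$.

\medskip
\emph{Step 2. Schwartz symbols.}
Let $\rho$ be a smooth probability density supported in $[0,1]^2$. For $0<\delta\le\eps/2$ put
$$
\psi(z)=p_\eps(z)\int e^{-i\delta z\cdot t}\rho(t)\,dt .
$$
This is a Schwartz function on $\bbR^2$ with spectrum in $[\eps/2,\eps\deg p]^2$. For small $\eps$, that square lies in the interior of $\Sigma$.

Multiplication by $e^{i\delta x\cdot t}$ preserves the property of having spectrum in the quadrant, and $\Sigma/2$ lies in the quadrant. So \eqref{quadrant} gives $\|H_\psi\|\le\|\Gamma_p\|$. As $\delta\to0$, $\psi\to p_\eps$ locally uniformly on $\bbC^2$. By Fatou's lemma, $N(\psi)\ge\|T_p\|/32$ for small $\delta$. Real translations of $\psi$ change neither $\|H_\psi\|$ nor $N(\psi)$. After a sufficiently distant translation we may assume that $|\psi(x)|\le1+|x|$ on $\bbR^2$.

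\medskip
\emph{Step 3. Summation.}
Apply Step 2 to the polynomials $p_k$ of Section~\ref{sec5}. We obtain functions $\psi_k$ with spectrum in squares $[\sigma_k,\sigma_k']^2$. Choosing $\eps$ successively small enough, we may assume that $4\sigma_{k+1}'<\sigma_k$ and that $(0,2\sigma_1']^2$ lies in the interior of $\Sigma$. Put
$$
\vp=\sum_k2^{-k}\psi_k .
$$
Then $|\vp(x)|\le1+|x|$ on $\bbR^2$, and $\vp$ has spectrum in $\Sigma$, so it extends to an entire function. Each $H_{\psi_k}$ is Hilbert--Schmidt, and $H_\vp=\sum_k2^{-k}H_{\psi_k}$ with convergence in norm. This proves (1).

Let $\theta$ be a smooth even function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\theta_k(s)=\theta(s/\sigma_k')-\theta(2s/\sigma_k)$. The Fourier multipliers $\theta_k(s_1)\theta_k(s_2)$ are convolutions with Schwartz functions whose $L^1$ norms are bounded uniformly in $k$. The $k$-th one sends $\vp$ to $2^{-k}\psi_k$, and it annihilates every function of polynomial growth with spectrum in $\partial\Sigma$.

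Let $\widetilde\vp$ be the sum of $\vp$ and any such function. By Minkowski's inequality and the translation invariance of $N$,
$$
N(\widetilde\vp)\gtrsim2^{-k}N(\psi_k)\gtrsim2^{-k}\|T_{p_k}\|\gtrsim2^k
$$
for every $k$. This proves (2) and the last assertion.\qed

\section{Final remarks}\label{sec7}

Theorems~\ref{thm1} and~\ref{thm2} extend to every polydisc $\bbD^d$, $d\ge2$, with $\partial_1\cdots\partial_d$ in place of $\partial_1\partial_2$. It suffices to use the symbol $b(z_1,z_2)z_3\cdots z_d$. This tensors both the Hankel matrix and the paraproduct with compact operators of norm one.

The bounded Hankel forms constitute the dual of the weak product $H^2\odot H^2$. By Theorem~\ref{thm2}, the smooth multiplier $\sum_{\nu\in A}\Delta_\nu$ is therefore unbounded on $H^2\odot H^2$, although it acts in one variable only and is bounded on $H^1(\bbD^2)$ by the classical one-variable multiplier theorem.

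The construction needs a tree whose depth is exponential in $K^3$. We have not tried to find the true growth of $\|T_p\|/\|\Gamma_p\|$, or of its reciprocal, in terms of the degree of $p$.

Two further questions are not answered here. The first is whether the boundedness of $\Gamma_b$ implies that $\mu_b$ is a Carleson measure for $H^p(\bbD^2)$ when $p>2$. The second is whether Theorem~\ref{thm3} has a counterpart for convex sets with smooth boundary, such as the disc, where there is no vertex to localize at.

\end{document}
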